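\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\BGH}{\mathbf{CH}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\llp}{(\!(}
\newcommand{\rlp}{)\!)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}
\title[Cycles for fat points in Milnor range]{Cycles for fat points in Milnor range:\\ a counterexample and a corrected theorem}
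\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{algebraic cycle, formal scheme, truncated polynomial ring, Milnor $K$-theory}
\subjclass[2020]{Primary 14C25; Secondary 19D45, 14B20}

\begin{abstract}
The main theorem of J.~Park's article \emph{Motivic cohomology of fat points in Milnor range via formal and rigid geometries} identifies $K^M_n(k[t]/(t^m))$ with a group of cycle classes over $\Spf k[[t]]$. We show that this statement is false: the substitution $t\mapsto st$ contracts the cycle complex, and the group is $K_n^M(k)$.

We then correct the statement. With the same cycles and the same equivalence modulo $t^m$, but fewer boundaries, the intended isomorphism holds for all the fields in the original statement. The proof is short and uses no rigid geometry.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be a field and $k_m=k[t]/(t^m)$. This article concerns \cite[Theorem 1.2.1]{P}, which makes two assertions about certain cycle class groups $\BGH^q(k_m,n)$. The first is that they vanish for $q>n$. The second is that a graph map $K^M_n(k_m)\to\BGH^n(k_m,n)$ is bijective when $k$ is large enough.

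\emph{The second assertion is false, so we cannot give a proof of it as stated.} We prove the first assertion, compute the group in the second, and prove a corrected version of the second.

\subsection{Background and motivation}
Nesterenko--Suslin \cite{NS} and Totaro \cite{T} proved that Bloch's higher Chow group $\CH^n(k,n)$ is $K_n^M(k)$. Higher Chow groups ignore nilpotents, so an analogue for $k_m$ needs other cycles. Park and \"Unver \cite{PU} used cycles over the scheme $\Spec k[[t]]$, taken modulo $t^m$, and treated characteristic $0$. In \cite{P} this scheme is replaced by the formal scheme $\hX=\Spf k[[t]]$, and all characteristics are allowed. The later preprint \cite{P2} returns to schemes, with different cycles and a different equivalence relation, and states a presentation of the improved Milnor $K$-groups of $k_m$ over any field. The proofs of our two theorems use no result from these three articles.

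The problem with the formal model is already visible for $n=1$. Let $y$ be the coordinate of $\square=\mathbb P^1\setminus\{1\}$, and put $x=y/(y-1)$. Then $\hX\times\square=\Spf k[x][[t]]$. The graph $\{y=1+t\}$ has the equation
\begin{equation}\label{eq:unit}
1-t(x-1)=0,
\end{equation}
whose left side is a unit. So this graph is empty, as is also observed in \cite[Example 2.2.6]{P}. Hence \emph{the graph map kills the nontrivial element $1+t$ of $K_1^M(k_m)=k_m^\times$}, for every field $k$ and every $m\ge2$.

\subsection{The central results}
Our first result computes the groups of \cite{P}. Their definition is recalled in \S\ref{sec:defs}.

\begin{thm}\label{thm:A}
Let $k$ be any field, $m\ge2$ and $n\ge1$.
\begin{enumerate}
\item For $q>n$ we have $\BGH^q(k_m,n)=0$.
\item Restriction to $t=0$ gives an isomorphism $\BGH^n(k_m,n)\simeq K^M_n(k)$. Under it, the graph map becomes the reduction $K_n^M(k_m)\to K_n^M(k)$.
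\end{enumerate}
\end{thm}

Changing the graph map would not help. For finite $k$ and $n=1$, the two groups claimed to be isomorphic have different orders.

The formal model has too many boundaries. Let $\cR$ be the group generated by the boundaries of those admissible \emph{algebraic} relative curves over $k[[t]]$ whose faces are finite over $k[[t]]$ (Definition \ref{defn:good}). Keeping the cycles $z^n(\hX,n)$ and the subgroup $\cM$ of relations modulo $t^m$ from \cite{P}, put
\[
\BGH^n_{\alg}(k_m,n):=z^n(\hX,n)/(\cR+\cM).
\]

\begin{thm}\label{thm:B}
Let $m\ge2$ and $n\ge1$. Let $k$ be a field such that $K^M_n(k[[t]])\to K_n^M(k\llp t\rlp)$ is injective. Then there is an isomorphism
\[
K_n^M(k_m)\xrightarrow{\ \sim\ }\BGH^n_{\alg}(k_m,n).
\]
If all $a_i$ and $1-a_i$ are units of $k[[t]]$, it sends the symbol $\{a_1,\dots,a_n\}$ to the graph $\{y_1=a_1,\dots,y_n=a_n\}$.
\end{thm}

The hypothesis holds if $n=1$, or if $|k|$ exceeds Kerz's constant $M_n$. It therefore covers all the fields of \cite[Theorem 1.2.1]{P}. For the remaining fields the group is computed in \eqref{eq:final}. The proof also gives the theorem of \cite{PU} in all characteristics (Corollary \ref{cor:PU}).

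\subsection{The method and its sources}
Theorem \ref{thm:A} comes from the substitution $t\mapsto st$. This is the Swan--Weibel homotopy for graded rings.

For Theorem \ref{thm:B} we use the norm map $\rho\colon z^n(\hX,n)\to K^M_n(k\llp t\rlp)$, as in \cite{T} and \cite{P}. There are two steps.

In \S\ref{sec:graph} we show that $\ker\rho=\cR$. Lowering degrees and working one prime at a time are methods of \cite{BT}, \cite{Ka} and \cite{T}. Our choice of polynomials in general position is modelled on Gabber's factorization argument, used in \cite{Ke1}.

The second step is to compute $\rho(\cM)$. Transfers in Quillen $K$-theory commute with reduction modulo $t^m$. So it is enough to know that relative Milnor symbols are detected in $K_n(k_m)$, which we prove in \S\ref{sec:quillen}. That statement is close to the work of Bloch \cite{B} and Kato \cite{Ka}, and we do not claim it as new. The use of residues from Quillen's localization sequence goes back to \cite{Ka}. A comparison of pro-systems in $m$ is in \cite{GK}.

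These two steps replace the Tate algebras, the triangular systems of equations, and the simultaneous moving of pairs of cycles in \cite{P}. In exchange we use the classical facts about $K$-groups listed in \S\S\ref{sec:milnor}--\ref{sec:Qfacts}.

\subsection{The relative parts}
By Theorem \ref{thm:A}, the kernel of $\BGH^n(k_{m+1},n)\to\CH^n(k,n)$ is zero. So \cite[Theorem 1.6.1]{P}, which identifies it with $\mathbb W_m\Omega_k^{n-1}$ in characteristic $0$, also fails. It holds for $\BGH^n_{\alg}$ (Corollary \ref{cor:rel}).

\medskip

\textbf{Conventions.} Throughout, $R=k[[t]]$ and $K=k\llp t\rlp$. Rings are commutative. For a ring $B$ we put $B^\flat=\{b\in B: b,\,1-b\in B^\times\}$. Differential forms are absolute, and for a tuple $u=(u_1,\dots,u_q)$ we write $\dlog u=\dlog u_1\wedge\dots\wedge\dlog u_q$. References to \cite{P} follow its arXiv version.

\section{Definitions and recollections}\label{sec:defs}

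\subsection{Cycles over the formal scheme}
Let $y_1,\dots,y_n$ be the coordinates of $\square^n$, and let $x_i=y_i/(y_i-1)$. Faces are given by equations $y_i=0$ or $y_i=\infty$, that is, $x_i=0$ or $x_i=1$. We have
\[
\hX\times\square^n=\Spf A_n,\qquad A_n=k[x_1,\dots,x_n][[t]].
\]
In \cite{P}, cycles on this formal scheme are by definition cycles on $\Spec A_n$.

An integral cycle of codimension $q$ is \emph{admissible} if, for every face $F$ including $\square^n$, it meets both $\hX\times F$ and the special fiber $\{t=0\}\times F$ in codimension $\ge q$. Admissible cycles modulo degenerate ones form a complex $z^q(\hX,\bullet)$, with $\partial=\sum_i(-1)^i(\partial_i^\infty-\partial_i^0)$. See \cite[Definitions 2.2.2, 2.2.7]{P}. The group $\BGH^q(k_m,n)$ is a subquotient of $z^q(\hX,n)$.

We use two standard rules for the cycle $[M]$ of a finite module whose support has pure codimension \cite[Appendix A]{F}. Its flat pull-back is the cycle of the pulled-back module. If $f$ is a non-zerodivisor on $M$, its intersection with $\{f=0\}$ is $[M/fM]$.

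\begin{lem}\label{lem:gen}
For $q>n$ we have $z^q(\hX,n)=0$. If $B$ is a finite $A_n$-algebra with $[B]\in z^n(\hX,n)$, then $B$ is finite over $R$, and each $y_i$ defines an element of $B^\flat$.
\end{lem}

\begin{proof}
The element $t$ lies in the Jacobson radical of $A_n$. So each nonempty closed set meets the special fiber, which has dimension $n$. This gives the first claim.

For the second, admissibility says that $B/tB$ is finite over $k$ and that $x_i$, $1-x_i$ are units in it. Since $B$ is $t$-adically complete, it is finite over $R$ and $x_i\in B^\flat$. Hence $y_i=x_i/(x_i-1)\in B^\flat$.
\end{proof}

\subsection{The equivalence modulo $t^m$}
Conversely, a finite free $R$-algebra $B$ with a tuple $b\in(B^\flat)^n$ is a finite $A_n$-algebra with admissible cycle. We denote this cycle by $[B;b]$. In these terms, \cite[Definition 2.4.1, Remark 2.4.7]{P} read as follows.

\begin{defn}
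The subgroup $\cM\subset z^n(\hX,n)$ is generated by the differences $[B;b]-[B';b']$ for which there is a $k_m$-algebra isomorphism $B/t^mB\simeq B'/t^mB'$ taking $b$ to $b'$. One puts
\[
\BGH^n(k_m,n)=z^n(\hX,n)/(\partial z^n(\hX,n+1)+\cM).
\]
\end{defn}

\begin{remk}
The algebras are taken without $t$-torsion, as \cite[Lemma 2.2.8]{P} asserts them to be. Allowing torsion would not rescue the theorem of \cite{P}. The algebras $B[\epsilon]/(\epsilon^2)$ and $B[\epsilon]/(\epsilon^2,t^m\epsilon)$ agree modulo $t^m$, and their cycles are $2[B;b]$ and $[B;b]$. So the quotient group would be zero.
\end{remk}

\subsection{Good curves}
Let $F/K$ be a finite extension with valuation ring $S$. Let $z(S)$ be the free abelian group on the closed points of $\square_F^n$ whose coordinates lie in $\cO_L^\flat$, where $L$ is the residue field of the point. By Lemma \ref{lem:gen}, passing to generic points identifies $z^n(\hX,n)$ with $z(R)$.

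For $B$ finite free over $S$ and $b\in(B^\flat)^n$, let $[B;b]\in z(S)$ be the push-forward by $b$ of the fundamental cycle of $\Spec(B\otimes_SF)$. For $S=R$ this agrees with the notation above. The cycles $[a]:=[S;a]$ are called \emph{graphs}.

\begin{defn}\label{defn:good}
An integral closed curve $C\subset\square^{n+1}_F$ is \emph{good} if its closure in the scheme $\square^{n+1}_S$ misses the faces of codimension $2$, and meets each face of codimension $1$ in a scheme finite over $S$. In this case $\partial C\in z(S)$. These boundaries generate a subgroup $\cR(S)$, and we put $\cR=\cR(R)$.
\end{defn}

For a finite extension $F'/F$, the map $\square^{n+1}_{S'}\to\square^{n+1}_S$ is finite and flat. Hence pull-back and push-forward preserve the groups $z$ and $\cR$. Their composite on $z(S)$ is multiplication by $[F':F]$.

\subsection{Milnor $K$-groups}\label{sec:milnor}
We use the following known results.
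\begin{enumerate}
\item[(M1)] Norms for finite field extensions are transitive, and satisfy the projection and base change formulas. For complete discretely valued fields they commute with tame symbols (\cite{BT}, \cite{Ka}; see \cite[Chapter 7]{GS}).
\item[(M2)] For a field $F$, send a closed point of $\square_F^n$ off the faces, with residue field $L$, to $N_{L/F}\{y_1,\dots,y_n\}$. This map $\rho$ induces an isomorphism $\CH^n(F,n)\simeq K_n^M(F)$ (\cite{NS}, \cite{T}).
\item[(M3)] There is an integer $M_n$ with the following property. If $S$ is a discrete valuation ring containing a field, and its residue field has more than $M_n$ elements, then $K^M_n(S)\to K^M_n(\operatorname{Frac}S)$ is injective \cite[Proposition 10]{Ke2}.
\end{enumerate}

Let $V^0\subset K_n^M(K)$ be the image of $K^M_n(R)$. For $j\ge1$, let $U^j$ be generated by the symbols with first entry in $1+t^jR$. Let $V^j$ be generated by those among them whose other entries are in $R^\times$. We write $U^j_n(k)$ and $V^j_n(k)$ when $n$ and $k$ vary. There are inclusions
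\begin{equation}\label{eq:chain}
V^0\supset U^1\supset V^1\supset U^2\supset V^2\supset\cdots.
\end{equation}
To see that $U^{j+1}\subset V^j$, it suffices to treat $\{1-at,t\}$ with $0\ne a\in t^jR$, because $\{t,t\}=\{t,-1\}$. This symbol equals $-\{1-at,a\}$, which settles the case of a unit $a$. Otherwise put $w=(1-at)/(1-a)$ and $v=(t-1)/(1-a)$. Then $v$ is a unit and $1-w=av$, so $\{1-at,t\}=-\{w,a\}=\{w,v\}\in V^j$.

Let $\partial_t$ be the tame symbol, and put $sp(\xi)=\partial_t(\xi\cdot\{t\})$. We choose the sign of $\partial_t$ so that $sp$ is reduction modulo $t$ on symbols of units.
\begin{enumerate}
\item[(M4)] The kernel of $(sp,\partial_t)\colon K_n^M(K)\to K_n^M(k)\oplus K^M_{n-1}(k)$ is $U^1$ \cite{BT}.
\end{enumerate}
Together with \eqref{eq:chain}, this gives $V^0=\ker\partial_t$.

Put $\mathsf B_0=0$ and $\mathsf Z_0=\Omega^*_k$. In characteristic $p$, let $\mathsf C$ be the Cartier operator. For $r\geq 1$ let $\mathsf B_r$, resp.\ $\mathsf Z_r$, be the group of closed forms $\omega$ with $\mathsf C\omega$ in $\mathsf B_{r-1}$, resp.\ $\mathsf Z_{r-1}$. For $j\ge1$ put $r(j)=v_p(j)$, and $r(j)=0$ in characteristic $0$.
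\begin{enumerate}
\item[(M5)] For $j\ge1$ and $r=r(j)$ there are isomorphisms
\begin{align*}
\Omega_k^{n-1}/\mathsf B_r&\simeq V^j/U^{j+1},& a\dlog u&\mapsto\{1+at^j,u\},\\
\Omega_k^{n-2}/\mathsf Z_r&\simeq U^j/V^j,& a\dlog u&\mapsto\{1+at^j,t,u\}.
\end{align*}
\end{enumerate}
This is due to Graham \cite{G} in characteristic $0$, and to Bloch \cite{B} and Kato \cite{Ka} in characteristic $p$; see \cite[\S4]{BK} and \cite[\S15.0]{N}. It is usually stated as follows: the two symbol maps identify $U^j/U^{j+1}$ with the cokernel of
\[
\Omega^{n-2}_k\to\Omega_k^{n-1}/\mathsf B_r\oplus\Omega_k^{n-2}/\mathsf B_r,\qquad
\omega\mapsto\bigl(\mathsf C^{-r}d\omega,\ \pm(j/p^r)\,\mathsf C^{-r}\omega\bigr).
\]
The second component is an isomorphism onto $\mathsf Z_r/\mathsf B_r$. The first summand maps onto $V^j/U^{j+1}$, since $\{1+t^jR,1+tR\}\subset U^{j+1}$ \cite[(4.1)]{BK}. These two remarks give (M5).

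\subsection{Quillen $K$-groups}\label{sec:Qfacts}
Besides products, transfers and localization sequences, we use three facts.
\begin{enumerate}
\item[(Q1)] The map $K_n(R)\to K_n(K)$ is injective \cite[\S7, Theorem 5.13]{Q}.
\item[(Q2)] For fields, $K^M_n\to K_n$ is bijective if $n\le2$. For all $n$ it takes norms to transfers, because transfers obey the reciprocity law on $\mathbb P^1$ that defines the norms \cite[III.6, III.7, V.6]{W}.
\item[(Q3)] If $1-ab$ is a unit in a ring, there is a Dennis--Stein symbol $\langle a,b\rangle$ in its $K_2$. It is natural in the ring, vanishes if $a=0$ or $b=0$, and equals $\{1-ab,b\}$ if $b$ is a unit. The kernel of $K_2(R)\to K_2(k_m)$ is generated by the $\langle a,b\rangle$ with $a\in t^mR$ \cite[III.5.11]{W}.
\end{enumerate}

\section{The contraction of the formal model}

\subsection{The homotopy}
Let $ev\colon z^q(\hX,n)\to z^q(k,n)$ be intersection with $\{t=0\}$, where $z^q(k,\bullet)$ is Bloch's cubical complex. Let $\pi^*$ be pull-back along the flat map $k[x_1,\dots,x_n]\to A_n$. It is a map of complexes, and $ev\circ\pi^*=\mathrm{id}$.

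\begin{prop}\label{prop:contract}
For every $q$, the maps $ev$ and $\pi^*$ are inverse homotopy equivalences between $z^q(\hX,\bullet)$ and $z^q(k,\bullet)$.
\end{prop}

\begin{proof}
Write $s=x_{n+1}$. Define $h\colon\Spec A_{n+1}\to\Spec A_n$ by
\[
f(x_1,\dots,x_n,t)\longmapsto f(x_1,\dots,x_n,st).
\]
The element $st$ is a non-zerodivisor in the Jacobson radical of $A_{n+1}$. The module $A_{n+1}/(st)$ is an extension of $A_{n+1}/(t)$ by $A_{n+1}/(s)$, and both are flat over $A_n/(t)=k[x_1,\dots,x_n]$. So $h$ is flat, by the local criterion \cite[Theorem 22.3]{M}.

Let $Z$ be an integral admissible cycle, and let $F\subset\square^n$ be a face. The restriction of $h$ is
\begin{itemize}
\item on $\hX\times F\times\square$, the analogous flat map to $\hX\times F$;
\item on $\hX\times F\times\{s=1\}$, the identity;
\item on $\hX\times F\times\{s=0\}$, the flat projection to $\{t=0\}\times F$;
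\item on the special fiber of each of these, the projection to $\{t=0\}\times F$.
\end{itemize}
Flat inverse images do not lower codimension, so $h^*Z$ is admissible. Also $h^*$ preserves degenerate cycles, and commutes with $\partial_i^\epsilon$ for $i\le n$.

By flatness $st$, and hence $s$, is a non-zerodivisor on $h^*\cO_Z$. So is $s-1$, because $A_{n+1}/(s-1)=A_n$ is flat over $A_n$. Therefore
\[
\partial_{n+1}^\infty h^*Z=Z,\qquad \partial^0_{n+1}h^*Z=\pi^*ev(Z).
\]
With $H=(-1)^{n+1}h^*$ in degree $n$, we obtain $\partial H+H\partial=\mathrm{id}-\pi^*ev$. Since $\pi^*$ is injective, this identity also shows that $ev$ commutes with $\partial$.
\end{proof}

\subsection{Where the original argument fails}

\begin{exm}
Let $a\ne b$ be elements of $R^\flat$ that are congruent modulo $t$. The formal curve $y_1=a+(b-a)x_2$ is admissible, and its boundary is $[b]-[a]$. The algebraic line with the same equation has one more boundary point, at $y_1=0$, $y_2=a/b$. The formal scheme does not contain this point, because $a/b\equiv1$ modulo $t$.

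The reciprocity argument in \cite[Lemma 4.2.4]{P} assumes that some coordinate \emph{equals} $1$ at each point added in compactifying a curve. For the generic fiber of a formal curve, a coordinate need only be \emph{congruent} to $1$ at such a point. Its contribution, here $a/b$, cannot be dropped.
\end{exm}

\begin{remk}
We also cannot use the triangular equations of \cite[Proposition 3.3.1]{P}, since an integral cycle need not be a complete intersection. Take $B=k[[\tau^3,\tau^4,\tau^5]]$ with $t=\tau^3$, and $b=(c+\tau^4,c+\tau^5)$ with $c\in k^\flat$. Then $B=R[b]$ and $B/tB\simeq k[u,v]/(u,v)^2$.
\end{remk}

\section{The graph homomorphism and the regulator}\label{sec:graph}

In this section $S$ is the valuation ring of a finite extension $F/K$, and $\kappa$ is its residue field. The sign $\equiv$ between cycles means congruence modulo $\cR(S)$. By (M2) there is a \emph{regulator}
\[
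\rho\colon z(S)/\cR(S)\to K_n^M(F).
\]
By (M1) it is compatible with pull-back and push-forward.

\subsection{The graph homomorphism}

\begin{lem}\label{lem:graph}
If $|\kappa|\ge5$, there is a homomorphism $gr\colon K_n^M(S)\to z(S)/\cR(S)$ with $gr\{a\}=[a]$ for $a\in(S^\flat)^n$. The composite $\rho\circ gr$ is the natural map.
\end{lem}

\begin{proof}
Fix all coordinates but one in $S^\flat$, and omit them from the notation. Put $[1]=0$. Let $a,b,c\in S^\flat$ and $d\in S^\flat\cup\{1\}$ satisfy $a/b=c/d$. We claim that
\begin{equation}\label{eq:four}
[a]-[b]\equiv[c]-[d].
\end{equation}
This is trivial if $a=b$. Otherwise take the curve $yy'-by-dy'+ad=0$ in two adjacent coordinates. Over $S$, its faces $y=0$, $y=\infty$, $y'=0$, $y'=\infty$ are $[a]$, $[b]$, $[c]$, $[d]$. So it is good, and its boundary gives \eqref{eq:four}.

For units $u_1,\dots,u_n$, choose $c_i$ with $c_i,\,u_ic_i\in S^\flat$, and put
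\begin{equation}\label{eq:gr}
gr\{u_1,\dots,u_n\}=\sum_{e\in\{0,1\}^n}(-1)^{n-e_1-\dots-e_n}\,[u_1^{e_1}c_1,\dots,u_n^{e_n}c_n].
\end{equation}
In other words, each entry $u$ is replaced by $[uc]-[c]$. By \eqref{eq:four}, this difference is independent of $c$, and equals $[u]$ when $u\in S^\flat$. Given units $u$ and $v$, we can choose $c$ with $c,\,vc,\,uvc\in S^\flat$, since $|\kappa|\ge5$. Writing $[uvc]-[c]=([uvc]-[vc])+([vc]-[c])$ shows that \eqref{eq:gr} is multilinear.

For $a\in S^\flat$, Totaro's curve $T\mapsto(T,\,1-T,\,(a-T)/(1-T))$ is a closed immersion $\mathbb P^1_S\to(\mathbb P^1_S)^3$. Its only nonempty face in $\square^3_S$ is $[a,1-a]$. Adding constant coordinates from $S^\flat$ gives the Steinberg relations. The last assertion is clear from \eqref{eq:gr}.
\end{proof}

\subsection{Lowering the degree}

\begin{lem}\label{lem:lower}
Let $B=S[T]/(g_0)$ with $g_0$ monic of degree $d$, and let $b\in(B^\flat)^n$. If $|\kappa|>12nd$, then $[B;b]$ is congruent to an integral combination of graphs.
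\end{lem}

\begin{proof}
We use induction on $d$, the case $d=1$ being trivial. Put $h_0=cT^d$ with $c\in S^\flat$. For $1\le i\le n$ we shall choose $g_i,h_i\in S[T]$ such that
\begin{enumerate}
\item $g_i=b_ih_i$ in $B$;
\item $g_i$, $h_i$ and $g_i-h_i$ have degree $d-1$ and unit leading coefficients;
\item the polynomials $Q_i=g_ih_i(g_i-h_i)$, for $0\le i\le n$, are pairwise comaximal.
\end{enumerate}

Identify $B$ with the module of polynomials of degree $<d$. Suppose that the choices before the $i$-th have been made, and put $Q=Q_0\cdots Q_{i-1}$. For $\beta\in B\otimes\kappa=\kappa^d$, let $P(\beta)$ be the coefficient of $T^{d-1}$ in $\beta$, multiplied by the norm of $\beta$ from $\kappa[T]/(Q)$ to $\kappa$. Then $P$ is a polynomial of degree $\le1+3nd$ in the coefficients of $\beta$. It is nonzero, because over $\overline\kappa$ some polynomial of degree $d-1$ is prime to $Q$.

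Multiplication by $b_i$ and by $b_i-1$ are linear automorphisms of $B\otimes\kappa$. So $P(\beta)P(b_i\beta)P((b_i-1)\beta)$ is a nonzero polynomial of degree $<|\kappa|$, and it is nonzero at some $\beta\in\kappa^d$. Lift this $\beta$ to $h_i\in B$ and put $g_i=b_ih_i\in B$. Then (1)--(3) hold up to the index $i$.

Put $f_i=g_i/h_i$ and $f=(f_0,\dots,f_n)$. Let $f^{(i)}$ be $f$ with $f_i$ omitted. We claim that
\begin{equation}\label{eq:recip}
\sum_{i=0}^n(-1)^i\Bigl(\bigl[S[T]/(g_i);f^{(i)}\bigr]-\bigl[S[T]/(h_i);f^{(i)}\bigr]\Bigr)\equiv0 .
\end{equation}
If $f$ is constant, each summand vanishes. Otherwise the left side is, up to sign, the boundary of $f_*[\mathbb P^1_F]$ restricted to $\square_F^{n+1}$. It remains to see that the image curve is good.

Let $W\subset\mathbb P^1_S\times_S\square_S^{n+1}$ be defined by the homogenized equations $g_i=y_ih_i$, for $0\le i\le n$. Its projection to $\square_S^{n+1}$ is closed and contains the curve. On $W\cap\{y_i=0\}$ we have $g_i=0$. There $T\ne\infty$, and by (3) we have $y_j=f_j(T)\notin\{0,1,\infty\}$ for $j\ne i$. So this locus is finite over $S$ and meets no other face. The same holds for $y_i=\infty$, with $h_i$ in place of $g_i$. This proves \eqref{eq:recip}.

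In \eqref{eq:recip}, the term of $g_0$ is $[B;b]$, and the term of $h_0$ is $d$ times a graph. The induction hypothesis applies to all the other terms.
\end{proof}

\subsection{The isomorphism over $k[[t]]$}

\begin{prop}\label{prop:R}
For every field $k$, the regulator is an isomorphism $z(R)/\cR\simeq V^0$. Moreover $\rho(\cM)\supset V^m$.
\end{prop}

\begin{proof}
By (M1), the norm of a symbol of units has trivial tame symbol. So the image of $\rho$ lies in $V^0$.

Let $\xi=\{u_1,\dots,u_n\}$ with $u_i\in R^\times$. Let $k'/k$ be a finite extension with $|k'|\ge5$. Form the cycle \eqref{eq:gr} over $k'[[t]]$, and push it forward to $z\in z(R)$. Then $\rho(z)=[k':k]\,\xi$. If $u_1\in1+t^mR$, pairing the terms with $e_1=0$ and $e_1=1$ shows that $z\in\cM$. For infinite $k$ take $k'=k$, and for finite $k$ use the extensions of degrees $3$ and $4$. This proves the surjectivity and the last assertion.

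Now let $z\in z(R)$ satisfy $\rho(z)=0$, and let $d$ bound the degrees of its points. Fix a prime $\ell$. Choose an unramified extension $K_1/K$, of degree prime to $\ell$, whose residue field has more than $\max(12nd,M_n)$ elements. Choose a finite Galois extension $K_2/K$ containing $K_1$ and the separable parts of the residue fields of $z$. Let $F$ be the fixed field of a Sylow $\ell$-subgroup of $\operatorname{Gal}(K_2/K_1)$. Then $[F:K]$ is prime to $\ell$.

Let $L$ be the residue field of a point of the pull-back $z_F$. There is a tower $F=L_0\subset\dots\subset L_\nu=L$ with steps of prime degree $\le d$. Indeed, the separable part of $L/F$ lies in a Galois $\ell$-extension, and the rest is purely inseparable. Each step is either totally ramified or has a residue extension of the same prime degree. So $\cO_{L_{i+1}}$ is generated over $\cO_{L_i}$ by one element: a uniformizer, or a lift of a generator of the residue extension.

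The point is the push-forward of a graph over $\cO_L$. Applying Lemma \ref{lem:lower} at each step down the tower, we find that $z_F\equiv gr(\xi)$ for some $\xi\in K_n^M(S)$. The image of $\xi$ in $K_n^M(F)$ is $\rho(z)_F=0$. So $\xi=0$ by (M3). Pushing forward gives $[F:K]z\in\cR$. Since $\ell$ was arbitrary, $z\in\cR$.
\end{proof}

\section{A comparison with Quillen $K$-theory}\label{sec:quillen}

By (Q1), the map $K_n^M(K)\to K_n(K)$ sends $V^0$ into the subgroup $K_n(R)$. For $\xi\in V^0$, let $\overline\xi\in K_n(k_m)$ be the reduction of its image. It vanishes for $\xi\in V^m$. We prove the converse for $\xi\in U^1$, using residues in an auxiliary variable $x$ to lower $n$.

\subsection{Residues}
Let $l$ be a field and $E=l\llp x\rlp$. Termwise differentiation sends a form in $\Omega^q_E$ to a Laurent series $\sum_i x^i(\alpha_i+\beta_i\wedge\dlog x)$, with $\alpha_i\in\Omega_l^q$ and $\beta_i\in\Omega_l^{q-1}$. Its residue $\Res$ is $\beta_0$. Clearly $\Res$ commutes with $d$.

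Truncating power series shows that $\Omega^q_E$ is the sum of the images of $\Omega^q_{l[[x]]}$ and $\Omega^q_{l[x,x^{-1}]}$. So it is additively generated by the forms
\begin{enumerate}
\item[(a)] $a\dlog u$, with $a\in l[[x]]$ and $u_\nu\in l[[x]]^\times$;
\item[(b)] $cx^{-i}\dlog u$, with $i>0$, $c\in l$ and $u_\nu\in l^\times$;
\item[(c)] $cx^{-i}\dlog u\wedge\dlog x$, with $i\ge0$, $c\in l$ and $u_\nu\in l^\times$.
\end{enumerate}
In characteristic $p$, the formula $\mathsf C^{-1}(a\dlog u)=a^p\dlog u$, applied to these generators, shows that $\Res$ commutes with $\mathsf C^{-1}$ modulo exact forms. Hence it commutes with $\mathsf C$ on closed forms.

\begin{lem}\label{lem:res}
Let $n\ge3$. There is a homomorphism $\res\colon K_n(E_m)\to K_{n-1}(l_m)$ with the following property. Let $G\supset G'$ be consecutive terms of the chain $U^1\supset V^1\supset\dots\supset V^m$. Let $\xi\in G_n(E)$ be represented modulo $G'$ by the form $\omega$, as in \textup{(M5)}. Then $\res\overline\xi=\overline\eta$ for some $\eta\in G_{n-1}(l)$ represented by $\Res\omega$.
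\end{lem}

\begin{proof}
Put $\Lambda=l_m$, so that $E_m=\Lambda\llp x\rlp$. Take the boundary map of the localization sequence for $\Lambda[[x]]$ and $x$ \cite[Theorem 7.4]{TT}, followed by push-forward to $\Lambda$. This defines $\res$. It kills $K_n(\Lambda[[x]])$, and we fix its sign so that $\res(\theta\cdot\{x\})=\theta|_{x=0}$ for $\theta\in K_{n-1}(\Lambda[[x]])$.

On $K_n(\Lambda[x,x^{-1}])$, the residues at $0$ and $\infty$ add up to zero, by the localization sequence of $\mathbb P^1_\Lambda$. Hence $\res$ kills $K_n(\Lambda[x^{-1}])$, and
\begin{equation}\label{eq:inf}
\res(\theta\cdot\{x\})=\theta|_{x=\infty}\qquad\text{for }\theta\in K_{n-1}(\Lambda[x^{-1}]).
\end{equation}

We argue by descending induction along the chain, noting that $V^m$ has zero image. So we may assume that $\res$ sends the image of $G'_n(E)$ into that of $G'_{n-1}(l)$. It then suffices to treat one $\xi$ for each generator $\omega$ in (a)--(c).

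Put $\sigma(a)=\{1+at^j\}$ if $G=V^j$, and $\sigma(a)=\langle-at^{j-1},t\rangle$ if $G=U^j$. This class is defined over $D[t]/(t^m)$ for any subring $D\subset E$ containing $a$, and $\sigma(0)=0$. By (Q1) and (Q3), the symbol attached to $a\dlog u$ in (M5) has image $\sigma(a)\cdot\{u\}$.

In cases (a) and (b) this class comes from $\Lambda[[x]]$ or from $\Lambda[x^{-1}]$, so both residues vanish. In case (c), \eqref{eq:inf} gives $0$ for $i>0$, and $\sigma(c)\cdot\{u\}$ for $i=0$. This agrees with $\Res\omega$.
\end{proof}

\subsection{Detecting forms by residues}
For a field $l$ and a ring homomorphism $\phi\colon k\to l[[x]]$, put
\[
\tau_j^\phi(\omega)=\Res\bigl(x^{-j}\phi(\omega)\bigr)\in\Omega_l^{q-1}\qquad(\omega\in\Omega_k^q).
\]

\begin{lem}\label{lem:detect}
Let $q,j\ge1$, $r=r(j)$ and $\omega\in\Omega^q_k$. If $\tau_j^\phi(\omega)\in\mathsf B_r$ for all $l$ and $\phi$, then $\omega\in\mathsf B_r$. The same holds for $\mathsf Z_r$.
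\end{lem}

\begin{proof}
Let $(u_i)$ be a $p$-basis of $k$, or a transcendence basis over $\mathbb Q$ in characteristic $0$. The $du_i$ are a basis of $\Omega^1_k$. The field $k$ is formally \'etale over the purely transcendental subfield generated by the $u_i$ \cite[\S26]{M}. So for any $l\supset k$ and any $e_i\in xl[[x]]$, there is a $\phi$ that lifts the inclusion and has $\phi(u_i)=u_i+e_i$.

Let $\gamma=\sum_Ia_I\,du_I$ be a nonzero form. We claim that some $\tau_j^\phi(\gamma)$ is nonzero in each of the following cases. The $e_i$ not mentioned are zero.
\begin{enumerate}
\item[(i)] \emph{$\deg\gamma\ge1$ and $j\ne0$ in $k$.} Label the basis so that $a_I\neq0$ for some $I\ni1$. Take $l=k$ and $e_1=x^j$. The residue is $j\sum_{I\ni1}\pm a_I\,du_{I\setminus\{1\}}\ne0$.
\item[(ii)] \emph{$\deg\gamma\ge2$ and $j\ge2$.} Label the basis so that $a_I\ne0$ for some $I\ni1,2$. Take $l=k(c)$ with $c$ transcendental, $e_1=x$ and $e_2=cx^{j-1}$. The part of the residue involving $dc$ is $\sum_{I\ni1,2}\pm a_I\,du_{I\setminus\{1,2\}}\wedge dc\ne0$.
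\end{enumerate}

We now use induction on $r$. For $r=0$, the claim for $\mathsf Z_0$ is trivial, and the claim for $\mathsf B_0$ is (i).

Let $r>0$, so that $p\mid j$. Then $\tau_j^\phi(d\omega)=d\tau_j^\phi(\omega)=0$ for all $\phi$. So $d\omega=0$ by (ii). Next, $\tau^\phi_{j/p}(\mathsf C\omega)=\mathsf C\tau_j^\phi(\omega)$ lies in $\mathsf B_{r-1}$, resp.\ $\mathsf Z_{r-1}$, for all $\phi$. By induction so does $\mathsf C\omega$, as required.
\end{proof}

\subsection{The injectivity}

\begin{prop}\label{prop:inj}
Let $k$ be any field. If $\xi\in U^1_n(k)$ and $\overline\xi=0$ in $K_n(k_m)$, then $\xi\in V^m$.
\end{prop}

\begin{proof}
We use induction on $n$, for all fields at once. The case $n=1$ is clear. For $n=2$, (Q2) and (Q3) show that $\xi$ is a combination of symbols $\{1-ab,b\}$ with $a\in t^mR$ and $0\ne b\in R$. Such a symbol lies in $V^m$ if $b$ is a unit, and in $U^{m+1}\subset V^m$ otherwise.

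Let $n\ge3$, and suppose that $\xi\notin V^m$. Then $\xi\in G\setminus G'$ for consecutive terms of $U^1\supset\dots\supset V^m$, where $G$ is some $U^j$ or $V^j$. Let $\omega$ represent $\xi$. Its degree is at least $n-2\ge1$.

Given $\phi\colon k\to l[[x]]$, define
\[
\Phi\colon k[[t]]\to E[[t]],\qquad \sum a_it^i\mapsto\sum\phi(a_i)\,x^{-i}t^i .
\]
Then $\Phi(\xi)$ lies in $G_n(E)$, is represented by $x^{-j}\phi(\omega)$, and has image $0$ in $K_n(E_m)$. By Lemma \ref{lem:res}, the form $\tau_j^\phi(\omega)$ represents some $\eta\in G_{n-1}(l)$ with $\overline\eta=0$. By induction, $\eta\in V^m\subset G'$.

So by (M5), $\tau_j^\phi(\omega)$ lies in $\mathsf B_{r(j)}$ if $G=V^j$, and in $\mathsf Z_{r(j)}$ if $G=U^j$. This holds for every $\phi$. By Lemma \ref{lem:detect} the same is true of $\omega$. Hence $\xi\in G'$, a contradiction.
\end{proof}

\section{The proofs of the main theorems}

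\subsection{The formal model}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (1) follows from Lemma \ref{lem:gen}. That lemma also gives $z^n(\hX,n-1)=0$. So by Proposition \ref{prop:contract} and (M2), the map $ev$ induces
\[
z^n(\hX,n)/\partial z^n(\hX,n+1)\simeq\CH^n(k,n)\simeq K_n^M(k).
\]
The cycle $ev[B;b]$ is the cycle of $B/tB$, so $ev$ kills $\cM$. It sends the graph of a tuple of units to the graph of its reduction. This proves (2).
\end{proof}

\begin{remk}
The graph map fails to be injective in every degree and every characteristic. Let $k=k_0(u_1,\dots,u_{n-1})$ for any field $k_0$. The symbol $\{1+t,u_1,\dots,u_{n-1}\}$ reduces to $0$ in $K_n^M(k)$. It is nonzero in $K_n^M(k_m)$, since $\dlog$ sends it to $dt\wedge\dlog u\ne0$ in $\Omega^n_{k_m}\otimes_{k_m}k$.
\end{remk}

\subsection{The corrected model}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We first show that $\rho(\cM)\subset U^1$. The group $z(R)$ is generated by the cycles $z=[\cO_L;b]$. Let $e$ be the ramification index of $L/K$, and $\kappa$ the residue field of $L$. By (M1),
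\[
sp(\rho(z))=\partial_t\bigl(N_{L/K}\{b,t\}\bigr)=e\,N_{\kappa/k}\{\overline b\}=\rho(ev(z)).
\]
Since $ev$ kills $\cM$, both $sp$ and $\partial_t$ vanish on $\rho(\cM)$. So $\rho(\cM)\subset U^1$ by (M4).

Next let $B$ be finite free over $R$, let $b\in(B^\flat)^n$, and consider $\tr_{B/R}\{b\}\in K_n(R)$. Its image in $K_n(K)$ is the transfer of $\{b\}$ from $B\otimes_RK$. Filter this Artin ring by ideals whose successive quotients are residue fields. By additivity and (Q2), that transfer is the image of $\rho[B;b]$. Since transfers commute with base change, we obtain
\[
\overline{\rho[B;b]}=\tr_{(B/t^mB)/k_m}\{b\}\quad\text{in }K_n(k_m).
\]
The right side depends only on $(B,b)$ modulo $t^m$. So $\overline\xi=0$ for all $\xi\in\rho(\cM)$, and Proposition \ref{prop:inj} gives $\rho(\cM)\subset V^m$.

Together with Proposition \ref{prop:R}, this shows that, for every field $k$,
\begin{equation}\label{eq:final}
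\rho\colon\BGH^n_{\alg}(k_m,n)\xrightarrow{\ \sim\ }V^0/V^m .
\end{equation}
Units and Steinberg relations lift from $k_m$ to $R$. So $K_n^M(k_m)$ is the quotient of $K_n^M(R)$ by the symbols having an entry in $1+t^mR$. If $K_n^M(R)\to K_n^M(K)$ is injective, this quotient is $V^0/V^m$. As $\rho[a]=\{a\}$, the inverse of \eqref{eq:final} is the required isomorphism.
\end{proof}

\begin{cor}\label{cor:PU}
If $|k|>\max(4,M_n)$, the group $\CH^n(k_m,n)$ defined by Park and \"Unver \cite{PU} is isomorphic to $K_n^M(k_m)$.
\end{cor}

\begin{proof}
By definition this group is $z(R)/(\cR'+\mathcal N)$. Here $\cR'$ consists of the elements of $z(R)$ that are boundaries of admissible cycles on the scheme $\square_R^{n+1}$. The group $\mathcal N$ is generated by the differences of integral cycles with the same reduction modulo $t^m$.

We have $\cR\subset\cR'\subset\ker\rho$, so $\cR'=\cR$ by Proposition \ref{prop:R}. Also $\mathcal N\subset\cM$, and \eqref{eq:gr} shows that $\rho(\mathcal N)\supset V^m$. Hence the group is $V^0/V^m=K_n^M(k_m)$.
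\end{proof}

\begin{cor}\label{cor:rel}
Let $k$ have characteristic $0$, and let $m\ge1$. The kernel of the map $ev\colon\BGH^n_{\alg}(k_{m+1},n)\to\CH^n(k,n)$ is isomorphic to $\mathbb W_m\Omega^{n-1}_k$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:B} and the identity $sp\circ\rho=\rho\circ ev$, the kernel is $K_n^M(k_{m+1},(t))$. This group and $\mathbb W_m\Omega_k^{n-1}$ are both isomorphic to $(\Omega_k^{n-1})^{\oplus m}$, by \cite[Proposition 5.4.2]{PU} and \cite[Remark 1.12]{Ru}. This last step is the same as in \cite{P}.
\end{proof}

\end{document}
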